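\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ng}{\mathcal N}
\newcommand{\Mg}{\mathcal M}
\newcommand{\Cg}{\mathcal C}
\newcommand{\Dg}{\mathcal D_\ast}
\newcommand{\lam}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ax}{\langle x\rangle}
\newcommand{\ay}{\langle y\rangle}
\newcommand{\az}{\langle z\rangle}

\begin{document}

\title[Low energy wave operators in $\R^4$]
{A short proof of the $L^p$-bounds for wave operators of four dimensional
Schr\"odinger operators with threshold singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

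\subjclass[2020]{Primary 47A40; Secondary 81Q10}
\keywords{Wave operators, threshold resonances, Lippmann--Schwinger equation}

\begin{abstract}
We give a short proof of Yajima's theorem on the low energy parts of the
wave operators for $H=-\Delta+V$ on $\R^4$. For $1<p<\infty$ they are
bounded in $L^p$, with two exceptions: when $H$ has a threshold resonance
and $p>2$, and when $p\geq4$ and $\int x_jV\psi\,dx\neq0$ for some $j$ and
some zero energy eigenfunction $\psi$. We do not expand the perturbed
resolvent. All cases follow from one symbol estimate for the scattering
eigenfunctions, proved by compactness, and from a scaling identity for the
free Green function. The proof needs only $\ax^3V\in L^1\cap L^4$ if zero
is regular, and $\ax^{3+\ep}V\in L^1\cap L^4$ otherwise.
\end{abstract}

\maketitle

\section{Introduction and theorem}

Let $H_0=-\Delta$ and $H=H_0+V$ on $\R^4$, where $V$ is real and
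$\ax^3V\in L^1\cap L^4$, $\ax=(1+|x|^2)^{1/2}$. Both operators are
selfadjoint on the Sobolev space $H^2$, and the wave operators
\[
W_\pm=\mathop{\mbox{\rm s-lim}}_{t\to\pm\infty}e^{itH}e^{-itH_0}
\]
are isometries of $L^2$ onto the absolutely continuous subspace of $H$
(\cite{Ag,Ku}). Since $f(H)P_{ac}(H)=W_\pm f(H_0)W_\pm^\ast$, bounds for
$W_\pm$ in $L^p$ transfer estimates from $H_0$ to $H$. Given $a>0$, we take
a real $\chi\in C_0^\infty(\R)$ which equals $1$ on $[-a,a]$ and vanishes
outside $(-2a,2a)$, and we study the low energy parts
\[
W_{\pm,\leq a}=W_\pm\chi(|D|).
\]
We call an operator $W$ bounded in $L^p$ if $\|Wu\|_p\leq C\|u\|_p$ for
$u\in L^2\cap L^p$.

The admissible $p$ depend on the solutions of $H\psi=0$. The case where
zero is neither an eigenvalue nor a resonance goes back to Yajima
\cite{Ya-even}. An eigenvalue without a resonance was treated by Jensen and
Yajima \cite{JY} and by Goldberg and Green \cite{GG}; see also \cite{EGL}.
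Yajima \cite{Ya} then proved a theorem covering all cases. More recently,
Cheng, Soffer, Wu and Yao \cite{CSWY} have extended the results on
resonances to $(-\Delta)^m+V$ in low even dimensions. Cheng, Miao and Yao
\cite{CMiY} have settled the end points, including $p=4$, for
$|V|\leq C\ax^{-\beta}$ with $\beta>8$, or $\beta>10$ if there is a
resonance. These treatments of threshold singularities start from an
asymptotic expansion of the perturbed resolvent at zero energy and estimate
the operators produced by its terms. The purpose of this paper is to prove
the theorem of \cite{Ya} without such an expansion.

To state the theorem, let $G_0$ be convolution with
$G_0(x)=(4\pi^2|x|^2)^{-1}$ and put
\[
\Ng=\{\psi\in L^\infty\colon \psi+G_0V\psi=0\},\qquad
m(f)=\int_{\R^4}Vf\,dx .
\]

\begin{definition}\label{df:kind}
$H$ is \emph{regular} at zero if $\Ng=\{0\}$, and \emph{singular} at zero
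if not. The singularity is of the \emph{first kind} if $m$ is injective on
$\Ng$, of the \emph{second kind} if $m$ vanishes on $\Ng$, and of the
\emph{third kind} in the remaining case.
\end{definition}

Lemma \ref{lm:dict} shows that this is the classification used in
\cite{Ya}, and that the zero energy eigenspace of $H$ is
$\{\psi\in\Ng\colon m(\psi)=0\}$. The other elements of $\Ng$ are the
threshold resonances.

\begin{theorem}\label{th:main}
Let $a>0$ be arbitrary.

\noindent
{\rm(1)} If $\ax^3V\in L^1\cap L^4$ and $H$ is regular at zero, then
$W_{\pm,\leq a}$ are bounded in $L^p$ for $1<p<\infty$.

\noindent
{\rm(2)} Let $\ax^{3+\ep}V\in L^1\cap L^4$ for some $\ep>0$, and let $H$ be
singular at zero.
\begin{enumerate}
\item[{\rm(a)}] For a singularity of the first or the third kind,
$W_{\pm,\leq a}$ are bounded in $L^p$ for $1<p\leq2$ and unbounded for
$2<p\leq\infty$.
\item[{\rm(b)}] For a singularity of the second kind, $W_{\pm,\leq a}$ are
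bounded in $L^p$ for $1<p<4$. If $\int x_jV\psi\,dx=0$, $1\leq j\leq4$, for
every zero energy eigenfunction $\psi$, they are bounded for $1<p<\infty$.
If not, they are unbounded for $4\leq p\leq\infty$.
\end{enumerate}
\end{theorem}

This contains Theorem 1.4 of \cite{Ya}. That theorem requires the weight
$\ax^{4+\ep}$ for the second and third kinds, and its unboundedness
statement in (b) omits $p=4$.

We describe the proof. The operator $W_-$ is represented by the scattering
eigenfunctions $\ph_\xi$, which solve the Lippmann--Schwinger equation
\begin{equation}\label{eq:LS}
\ph_\xi+G_{|\xi|}V\ph_\xi=e_\xi,\qquad e_\xi(x)=e^{ix\xi},\qquad
G_\lam=(H_0-\lam^2-i0)^{-1}.
\end{equation}
The threshold enters through a single number. Let
$b_\psi(\xi)=\int e_\xi V\psi\,dx$ and let $\sigma$ be the least of $0,1,2$
such that
\begin{equation}\label{eq:sigma}
b_\psi(\xi)=O(|\xi|^{2-\sigma})\quad(\xi\to0)\qquad
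\mbox{for all }\psi\in\Ng .
\end{equation}
Thus $\sigma=0$ in (1) and $\sigma=2$ in (2a). In (2b), $\sigma=0$ if the
first moments vanish and $\sigma=1$ if not. The main estimate is
\begin{equation}\label{eq:symbol}
|\pa_\xi^\alpha\ph_\xi(x)|\leq C\ax^{|\alpha|}|\xi|^{-\sigma-|\alpha|},
\qquad |\alpha|\leq3,\quad 0<|\xi|<3a.
\end{equation}
To prove it we test \eqref{eq:LS} against $V\psi$, $\psi\in\Ng$, and divide
by $|\xi|^2$. Together with these finitely many scalar equations,
\eqref{eq:LS} controls its solution uniformly down to $\xi=0$.
Differentiating the enlarged system then gives \eqref{eq:symbol}.

By \eqref{eq:symbol}, $|\xi|^2\chi(|\xi|)\ph_\xi(z)$ is a Mikhlin
multiplier for each $z$, whatever the singularity. This reduces the problem
to two operators $T_1$, $T_2$ which do not depend on $V$. Their kernels can
be read off from the identity
\begin{equation}\label{eq:swap}
|\xi|^{-2}G_{|\xi|}(x)=|x|^{-2}G_{|x|}(\xi),
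\end{equation}
which holds because $|x|^2G_\lam(x)$ is a function of $\lam|x|$.

Several ingredients are taken from earlier work. Writing a wave operator as
a superposition of translates of a fixed singular integral, composed with
Mikhlin multipliers, is the method of \cite{CMY,Ya-2d,Ya}. The kernels of
$T_1$ and $T_2$, their estimate by the weighted Hilbert transform, and the
use of the Hausdorff--Young inequality to prove unboundedness are from
\cite{Ya}. The description of $\Ng$ and the positivity in Lemma
\ref{lm:B}\,(3) are known (\cite{Je,EGG,Ya}). Solving \eqref{eq:LS} in
bounded functions follows Ikebe \cite{Ik}, and scattering eigenfunctions
near a singular threshold were estimated for Dirac operators by Pickl
\cite{Pi}. The simplification comes from two steps. The proof of
\eqref{eq:symbol} replaces the Jensen--Nenciu \cite{JN} and Feshbach
inversions, the remainder estimates for each kind of singularity and the
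separate treatment of intermediate energies in \cite[\S\S4--9]{Ya}. The use
of \eqref{eq:swap} replaces the oscillatory integrals of \cite[\S3]{Ya}.
No result of \cite{Ya} is assumed.

In \S2 we estimate $G_\lam$ and state the results which we quote. The
operators $T_1$ and $T_2$ are treated in \S3 and the space $\Ng$ in \S4. We
prove \eqref{eq:symbol} in \S5, the boundedness statements in \S6 and the
unboundedness statements in \S7.

\section{Preliminaries, the operator $1+G_\lam V$}

We put $\Lambda=3a$, $p'=p/(p-1)$ and
$\hat u(\xi)=(2\pi)^{-2}\int e^{-ix\xi}u(x)dx$. The space
$\Dg=\{u\colon\hat u\in C_0^\infty(\R^4\setminus\{0\})\}$ is dense in
$L^2\cap L^p$ for $1<p<\infty$. Derivatives $\pa^\alpha$ are always taken
in $\xi$. Constants may depend on $V$, $\chi$, $p$ and on a fixed
$\psi\in\Ng$.

For $\zeta\neq0$ with $\Im\zeta\geq0$, the free resolvent $G_\zeta$ is
convolution with
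\[
G_\zeta(x)=\frac{i\zeta}{8\pi|x|}H_1^{(1)}(\zeta|x|).
\]
With the value $G_0(x)$ at $\zeta=0$, this function is continuous in
$(\zeta,x)$ for $x\neq0$. For $\lam>0$ we write
\begin{equation}\label{eq:Gk}
G_\lam(x)=G_0(x)+\lam^2k(\lam|x|),\qquad
k(s)=\frac{i}{8\pi s}H_1^{(1)}(s)-\frac1{4\pi^2s^2}.
\end{equation}
By \cite[\S\S10.8, 10.17]{DLMF}, $k(s)+(4\pi^2s)^{-1}J_1(s)\log s$ is
entire, $J_1(s)/s$ is entire with value $1/2$ at $0$, and $H_1^{(1)}$ and
its derivatives are $O(s^{-1/2})$ as $s\to\infty$. Hence
\begin{gather}
k(s)\sim-\frac{\log s}{8\pi^2},\qquad sk'(s)\to-\frac1{8\pi^2}
\qquad(s\to0),\label{eq:k0}\\
|k(s)|\leq Cs^{-3/2},\qquad |s^jk^{(j)}(s)|\leq C\langle s\rangle^{j-1}
\qquad(s>0,\ j=1,2,3).\label{eq:k1}
\end{gather}
The chain rule gives, for $0<|\xi|\leq\Lambda$ and $1\leq|\beta|\leq3$,
\begin{equation}\label{eq:der}
|\pa^\beta k(|\xi||x|)|\leq C\frac{\ax^{|\beta|}}{|\xi|^{|\beta|}},\qquad
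|\pa^\beta G_{|\xi|}(x)|\leq
C\frac{|x|^{-3/2}+\ax^{|\beta|}}{|\xi|^{|\beta|}}.
\end{equation}
There is no logarithm in the first bound, although $k$ itself has one. For
this reason resonances and eigenfunctions can be handled together.

Let $Y=L^1\cap L^4$. For $j=0,1,2,3$ let $X_j$ be the Banach space of Borel
functions with $\|f\|_{X_j}=\sup_x\ax^{-j}|f(x)|<\infty$. Multiplication by
$V$ is bounded from $X_3$ to $Y$.

\begin{lemma}\label{lm:G}
{\rm(1)} $G_\lam\colon Y\to X_0$ is bounded and norm continuous in
$\lam\in[0,\Lambda]$, and $G_\lam V\colon X_3\to X_0$ is compact.

\noindent
{\rm(2)} For $1\leq|\beta|\leq j\leq3$ and $0<|\xi|\leq\Lambda$,
\[
\|(\pa^\beta G_{|\xi|})Vf\|_{X_j}\leq
C|\xi|^{-|\beta|}\|f\|_{X_{j-|\beta|}}.
\]
\end{lemma}

\begin{proof}
(1) We have $|G_\lam(x)|\leq C(|x|^{-2}+|x|^{-3/2})$. By dominated
convergence, the kernel is a continuous function of $\lam$ with values in
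$L^{4/3}+L^3$. As $Y\subset L^4\cap L^{3/2}$, H\"older's inequality gives
the first statement. It also shows that $G_\lam V$ is a norm limit of
operators of the same form with kernel and potential in $C_0^\infty$. These
are compact by the Arzel\`a--Ascoli theorem.

(2) Use \eqref{eq:der}, $\langle x-y\rangle\leq2\ax\ay$ and $\ay^jV\in Y$.
\end{proof}

Thus $A_\lam=1+G_\lam V$ is Fredholm of index zero on each $X_j$, and its
kernel lies in $X_0$. In particular $\Ng=\ker A_0$ has finite dimension.

Apart from textbook inequalities, we quote three results.

\smallskip\noindent
{\bf(S)} \emph{Stationary scattering theory at positive energies}
(\cite{Ag,Ku}). For $\lam>0$, $G_\lam$ maps $\ax^{-1}L^2$ into $\ax H^2$,
and $1+G_\lam V$ is invertible on $\ax H^2$. With
$\ph_\xi=e_\xi-(1+G_{|\xi|}V)^{-1}G_{|\xi|}Ve_\xi$ one has
\begin{equation}\label{eq:stat}
W_-u(x)=\frac1{(2\pi)^2}\int\ph_\xi(x)\hat u(\xi)\,d\xi,\qquad u\in\Dg .
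\end{equation}
The theory applies because $\ax^2V\colon H^2\to L^2$ is compact,
$\ax V\in L^2$, and $H$ has no positive eigenvalues when
$V\in L^2\cap L^{5/2}$ (\cite{IJ,KT}).

\smallskip\noindent
{\bf(M)} \emph{Mikhlin's theorem} (\cite[Chapter IV]{St1}). If
$\mu\in C^3(\R^4\setminus\{0\})$ and
$|\pa^\alpha\mu(\xi)|\leq M|\xi|^{-|\alpha|}$ for $|\alpha|\leq3$, then
$\|\mu(D)u\|_p\leq C_pM\|u\|_p$ for $1<p<\infty$.

\smallskip\noindent
{\bf(H)} \emph{The Hilbert transform with power weights} (\cite{HL},
\cite[Chapter V]{St2}). Let $1<p<\infty$ and $-1<\gamma<p-1$. For
$h\in L^p((0,\infty),s^\gamma ds)$ the limit
\[
\Cg h(t)=\lim_{\eta\downarrow0}\int_0^\infty\frac{h(s)}{s-t-i\eta}\,ds
\]
exists for almost all $t>0$, and $\Cg$ is bounded in this space.

\smallskip
For $\lam>0$, $G_\lam V$ maps $X_0$ into $\ax H^2$. So (S) shows that
$A_\lam$ is injective, hence invertible, on each $X_j$, and that
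$\ph_\xi=A_{|\xi|}^{-1}e_\xi\in X_0$. By Lemma \ref{lm:G}, $A_\lam^{-1}$ is
norm continuous in $\lam\in(0,\Lambda]$.

\section{Integral operators $T_1$ and $T_2$}

Suppose that $f\in L^q$ for all $1<q<\infty$ and that $\hat f$ is
continuous with compact support in $\R^4\setminus\{0\}$. For $x\neq0$
define
\[
T_1f(x)=\int\frac{G_{|\xi|}(x)-G_0(x)}{(2\pi)^2|\xi|^2}\hat f(\xi)\,d\xi,
\qquad
T_2f(x)=\int\frac{G_{|\xi|}(x)}{(2\pi)^2|\xi|^2}\hat f(\xi)\,d\xi .
\]

\begin{lemma}\label{lm:T}
We have $\|T_1f\|_p\leq C\|f\|_p$ for $2<p<\infty$, and
$\|T_2f\|_p\leq C\|f\|_p$ for $1<p<2$.
\end{lemma}

\begin{proof}
If $\Im\zeta>0$, then $G_\zeta$ and $f$ belong to $L^{3/2}$, and Parseval's
formula reads
\begin{equation}\label{eq:Pars}
\int G_\zeta(\xi)\hat f(\xi)\,d\xi
=\frac1{(2\pi)^2}\int\frac{f(y)}{|y|^2-\zeta^2}\,dy
=\frac14\int_0^\infty\frac{s\,h(s)}{s-\zeta^2}\,ds .
\end{equation}
Here $h(s)$ is the mean of $f$ over the sphere $|y|^2=s$, so that
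$\pi^2\int_0^\infty|h|^ps\,ds\leq\|f\|_p^p$. Letting $\zeta\to0$ along the
imaginary axis, we see that \eqref{eq:Pars} also holds for $\zeta=0$.

Put $t=|x|^2$. In the definitions of $T_1$ and $T_2$ we use \eqref{eq:swap}
and the identity $|\xi|^{-2}G_0(x)=|x|^{-2}G_0(\xi)$. Then \eqref{eq:Pars},
with $\zeta^2=t+i\eta$, $\eta\downarrow0$, and with $\zeta=0$, yields
\[
T_2f(x)=\frac{\Cg(sh)(t)}{16\pi^2t},\qquad
T_1f(x)=\frac1{16\pi^2t}\Big(\Cg(sh)(t)-\int_0^\infty h\,ds\Big)
=\frac{\Cg h(t)}{16\pi^2}.
\]
For radial functions $dx=\pi^2t\,dt$. Apply (H) to $h$ with $\gamma=1$ if
$p>2$, and to $sh$ with $\gamma=1-p$ if $p<2$.
\end{proof}

\section{Generalities on the zero energy solutions}

The first lemma serves only to translate between definitions. Let
$v=|V|^{1/2}$, and let $U=1$ where $V\geq0$ and $U=-1$ elsewhere. In
\cite{Ya} the singularities are classified as in Definition \ref{df:kind},
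but with the kernel of $\Mg_0=U+vG_0v$ in $L^2$ in place of $\Ng$, and with
the orthogonal projection onto $\mathbb Cv$ in place of $m$.

\begin{lemma}\label{lm:dict}
{\rm(1)} The map $\psi\mapsto\phi=Uv\psi$ is an isomorphism of $\Ng$ onto
$\ker\Mg_0$, and $\int v\phi\,dx=m(\psi)$.

\noindent
{\rm(2)} $\ker H=\{\psi\in\Ng\colon m(\psi)=0\}$.
\end{lemma}

\begin{proof}
If $\psi\in L^8$, then $V\psi\in L^1\cap L^{8/3}$, and $G_0V\psi$ is
bounded because $G_0(x)\in L^{8/5}+L^\infty$. So every solution
$\psi\in L^8$ of $\psi=-G_0V\psi$ lies in $\Ng$.

(1) For $\psi\in\Ng$ we have $\Mg_0\phi=vA_0\psi=0$ and $\psi=-G_0v\phi$.
Conversely, let $\phi\in\ker\Mg_0$. Then $v\phi\in L^{8/5}$, so
$\psi=-G_0v\phi\in L^8$ by the Hardy--Littlewood--Sobolev inequality. The
equation $\Mg_0\phi=0$ says that $\phi=Uv\psi$, whence $\psi=-G_0V\psi$.

(2) If $\psi\in\ker H\subset H^2\subset L^8$, then
$\hat\psi=-|\xi|^{-2}\widehat{V\psi}$, so $\psi\in\Ng$. The same formula
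holds for every $\psi\in\Ng$. As $\widehat{V\psi}\in C^1\cap L^2$, it shows
that $\psi\in H^2$ exactly when $\widehat{V\psi}(0)=0$.
\end{proof}

In the rest of this section $\ax^{3+\ep}V\in Y$. For $\psi\in\Ng$,
$f\in X_3$ and $\lam>0$ define the bilinear forms
\begin{align*}
B_\lam(\psi,f)&=\iint(V\psi)(x)\,k(\lam|x-y|)\,(Vf)(y)\,dx\,dy,\\
E(\psi,f)&=-\frac1{8\pi^2}\iint(V\psi)(x)\log|x-y|\,(Vf)(y)\,dx\,dy .
\end{align*}

\begin{lemma}\label{lm:B}
Let $\psi\in\Ng$.
\begin{enumerate}
\item[{\rm(1)}] There is $g_\psi$ with $\ax^3g_\psi\in Y$ such that
$E(\psi,f)=\int g_\psi f\,dx$. As $\lam\to0$, uniformly in $f$,
\begin{equation}\label{eq:Bexp}
B_\lam(\psi,f)=k(\lam)m(\psi)m(f)+E(\psi,f)+o(1)\|f\|_{X_3}.
\end{equation}
\item[{\rm(2)}] For $1\leq|\beta|\leq j\leq3$ and $0<|\xi|\leq\Lambda$,
\[
|(\pa^\beta B_{|\xi|})(\psi,f)|\leq C|\xi|^{-|\beta|}\|f\|_{X_{j-|\beta|}}.
\]
\item[{\rm(3)}] If $\psi\neq0$ and $m(\psi)=0$, then
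$E(\overline\psi,\psi)>0$.
\item[{\rm(4)}] The scattering eigenfunctions satisfy
\begin{equation}\label{eq:extra}
B_{|\xi|}(\psi,\ph_\xi)=|\xi|^{-2}b_\psi(\xi).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $|\log|x-y||\leq|x-y|^{-1}+\log(1+|x|)+\log(1+|y|)$, we have
\[
\int|(V\psi)(x)\log|x-y||\,dx\leq C\ay^\ep .
\]
This gives the statement on $E$, and its absolute convergence for
$f=\ay^3$. By \eqref{eq:k1} and \eqref{eq:k0}, the difference
\[
k(\lam r)-k(\lam)=\int_1^r\lam t\,k'(\lam t)\,\frac{dt}t
\]
is bounded by $C|\log r|$ and tends to $-(8\pi^2)^{-1}\log r$ as
$\lam\to0$. Estimate $|f(y)|$ by $\ay^3\|f\|_{X_3}$ in the error term of
\eqref{eq:Bexp} and apply dominated convergence.

(2) Use \eqref{eq:der}, $\langle x-y\rangle\leq2\ax\ay$ and
$\ax^3V\in L^1$.

(3) We have $-2\log r=\int_0^\infty(e^{-tr^2}-e^{-t})t^{-1}dt$. For fixed
$r$ the integrand has one sign, so Fubini's theorem applies. The term
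$e^{-t}$ drops out because $m(\psi)=0$, and
\[
16\pi^2E(\overline\psi,\psi)=\int_0^\infty\Big(\iint
\overline{(V\psi)(x)}\,e^{-t|x-y|^2}(V\psi)(y)\,dx\,dy\Big)\frac{dt}t .
\]
This is positive, since Gaussians have positive Fourier transforms and
$V\psi\neq0$.

(4) Multiply \eqref{eq:LS} by $V\psi$, integrate and use \eqref{eq:Gk}. By
the symmetry of $G_0$,
$\int V\psi\,A_0\ph_\xi\,dx=\int(A_0\psi)V\ph_\xi\,dx=0$. What remains is
$|\xi|^2B_{|\xi|}(\psi,\ph_\xi)=b_\psi(\xi)$.
\end{proof}

\section{Scattering eigenfunctions for low and intermediate energy}

From now on $V$ satisfies the hypothesis of either part of Theorem
\ref{th:main}. Let $\psi_1,\dots,\psi_d$ be a basis of $\Ng$. In the
regular case $d=0$, the sums over $i$ below are empty, and Lemma \ref{lm:B}
is not used.

\begin{lemma}\label{lm:apriori}
There is a constant $C$ such that, for $0\leq j\leq3$,
$0<\lam\leq\Lambda$ and $f\in X_j$,
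\[
\|f\|_{X_j}\leq C\Big(\|A_\lam f\|_{X_j}
+\sum_{i=1}^d|B_\lam(\psi_i,f)|\Big).
\]
\end{lemma}

\begin{proof}
If not, there are $j$, $\lam_n\to\lam_\ast\in[0,\Lambda]$ and $f_n$ such
that $\|f_n\|_{X_j}=1$, $A_{\lam_n}f_n\to0$ in $X_j$ and
$B_{\lam_n}(\psi,f_n)\to0$ for every $\psi\in\Ng$. Write
$f_n=A_{\lam_n}f_n-G_{\lam_n}Vf_n$. By Lemma \ref{lm:G}\,(1) we may pass to
a subsequence such that $f_n\to f$ in $X_j$, with $f\neq0$ and
$A_{\lam_\ast}f=0$. Hence $\lam_\ast=0$ and $f\in\Ng$. In the regular case
this is already a contradiction.

In the singular case take $\psi=\overline f\in\Ng$ in \eqref{eq:Bexp}. We
obtain
\[
k(\lam_n)\,\overline{m(f)}\,m(f_n)+E(\overline f,f)\to0 .
\]
Since $|k(\lam_n)|\to\infty$ and $m(f_n)\to m(f)$, this forces $m(f)=0$.
The first term then vanishes for every $n$, so $E(\overline f,f)=0$. This
contradicts Lemma \ref{lm:B}\,(3).
\end{proof}

\begin{proposition}\label{pr:symbol}
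For every $x$, $\ph_\xi(x)$ is of class $C^3$ in $0<|\xi|<\Lambda$ and
satisfies \eqref{eq:symbol}.
\end{proposition}

\begin{proof}
(i) Assume for the moment that the derivatives exist and are continuous in
$\xi$, and that $\pa^\alpha\ph_\xi$ is bounded in $X_{|\alpha|}$ locally in
$\xi$. We may then differentiate \eqref{eq:LS} and \eqref{eq:extra} under
the integral sign:
\begin{align}
A_{|\xi|}\pa^\alpha\ph_\xi
&=\pa^\alpha e_\xi-\sum_{0\neq\beta\leq\alpha}\binom\alpha\beta
(\pa^\beta G_{|\xi|})V\pa^{\alpha-\beta}\ph_\xi=:F_\alpha(\xi),
\label{eq:d1}\\
B_{|\xi|}(\psi_i,\pa^\alpha\ph_\xi)
&=\pa^\alpha\frac{b_{\psi_i}(\xi)}{|\xi|^2}
-\sum_{0\neq\beta\leq\alpha}\binom\alpha\beta
(\pa^\beta B_{|\xi|})(\psi_i,\pa^{\alpha-\beta}\ph_\xi).\label{eq:d2}
\end{align}
Let $j=|\alpha|\leq3$. Clearly $\|\pa^\alpha e_\xi\|_{X_j}\leq1$. The
function $b_{\psi_i}$ is $C^3$ because $\ax^3V\psi_i\in L^1$. Hence
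\eqref{eq:sigma} and Taylor's formula give
$|\pa^\beta b_{\psi_i}|\leq C|\xi|^{2-\sigma-|\beta|}$ for $|\beta|\leq3$,
and the first term on the right of \eqref{eq:d2} is
$O(|\xi|^{-\sigma-j})$. The two sums are estimated by Lemmas
\ref{lm:G}\,(2) and \ref{lm:B}\,(2). Lemma \ref{lm:apriori} therefore gives
\[
\|\pa^\alpha\ph_\xi\|_{X_j}\leq C|\xi|^{-\sigma-j}
+C\sum_{0\neq\beta\leq\alpha}|\xi|^{-|\beta|}
\|\pa^{\alpha-\beta}\ph_\xi\|_{X_{j-|\beta|}},
\]
and \eqref{eq:symbol} follows by induction on $j$.

(ii) We justify the assumption made in (i). Say that $f_n\to f$
\emph{boundedly in $X_j$} if the convergence is pointwise and $(f_n)$ is
bounded in $X_j$. In that case $Vf_n\to Vf$ in $Y$. If also
$\lam_n\to\lam>0$, then Lemma \ref{lm:G}\,(1) and the identity
$A_\lam^{-1}=1-A_\lam^{-1}G_\lam V$ show that
\begin{equation}\label{eq:bp}
A_{\lam_n}^{-1}f_n\to A_\lam^{-1}f\quad\mbox{boundedly in }X_j .
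\end{equation}
In particular $\ph_\xi(x)$ is continuous in $\xi$, and $\ph_\xi$ is locally
bounded in $X_0$.

Suppose that the assumption holds up to order $j\leq2$, and let
$|\alpha|=j$. Then \eqref{eq:d1} holds, and $F_\alpha$ involves only
derivatives of $\ph_\xi$ of order less than $j$. By \eqref{eq:der} and
dominated convergence, $F_\alpha$ is $C^1$ in $\xi$ at each $x$, with first
derivatives locally bounded in $X_{j+1}$. Let $\nu$ be a coordinate vector,
regarded also as a multi-index, and let $\xi'=\xi+t\nu$. Then
\[
A_{|\xi'|}\frac{\pa^\alpha\ph_{\xi'}-\pa^\alpha\ph_\xi}t
=\frac{F_\alpha(\xi')-F_\alpha(\xi)}t
-\frac{G_{|\xi'|}-G_{|\xi|}}t\,V\pa^\alpha\ph_\xi .
\]
As $t\to0$ the right side tends to $F_{\alpha+\nu}(\xi)$ boundedly in
$X_{j+1}$. By \eqref{eq:bp}, $\pa^{\alpha+\nu}\ph_\xi$ exists and equals
$A_{|\xi|}^{-1}F_{\alpha+\nu}(\xi)$. It is thus locally bounded in
$X_{j+1}$ and, by \eqref{eq:bp} again, continuous in $\xi$ at each $x$.
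\end{proof}

\section{The cases where $W_{\pm,\leq a}$ are bounded}

Since $W_{+,\leq a}u=\overline{W_{-,\leq a}\overline u}$, it is enough to
consider $W=W_{-,\leq a}$. It is bounded in $L^2$. The following
proposition therefore contains all boundedness statements of Theorem
\ref{th:main}.

\begin{proposition}\label{pr:bounded}
$W$ is bounded in $L^p$ if $1<p<\infty$ and $\sigma p<4$.
\end{proposition}

\begin{proof}
Let $u\in\Dg$. By \eqref{eq:stat},
\begin{equation}\label{eq:W}
Wu(x)=\frac1{(2\pi)^2}\int\ph_\xi(x)\chi(|\xi|)\hat u(\xi)\,d\xi .
\end{equation}
For $z\in\R^4$ and $s\in\{\sigma,2\}$ let $u_{s,z}$ be the function whose
Fourier transform is $|\xi|^s\ph_\xi(z)\chi(|\xi|)\hat u(\xi)$. Proposition
\ref{pr:symbol} and (M) give
\begin{equation}\label{eq:uz}
\|u_{s,z}\|_q\leq C_q\az^3\|u\|_q,\qquad 1<q<\infty.
\end{equation}
In particular Lemma \ref{lm:T} applies to $u_{2,z}$. We substitute
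$\ph_\xi=e_\xi-G_{|\xi|}V\ph_\xi$ in \eqref{eq:W}. The resulting double
integral converges absolutely, and
\begin{equation}\label{eq:rep2}
Wu(x)=\chi(|D|)u(x)-\int V(z)\,(T_2u_{2,z})(x-z)\,dz .
\end{equation}
For $1<p<2$, Minkowski's inequality, Lemma \ref{lm:T} and \eqref{eq:uz}
bound the $L^p$ norm of the integral by $C\|\az^3V\|_1\|u\|_p$, as
required.

Now let $p>2$ and $\sigma p<4$, so that $\sigma\leq1$. By the definitions,
$T_2u_{2,z}(x)=T_1u_{2,z}(x)+G_0(x)Wu(z)$. Hence \eqref{eq:rep2} becomes
\begin{equation}\label{eq:rep1}
Wu(x)=\chi(|D|)u(x)-\int V(z)\,(T_1u_{2,z})(x-z)\,dz-(G_0VWu)(x).
\end{equation}
The integral is estimated as before. For the last term let
$\rho(\xi)=|\xi|^{-\sigma}\chi(|\xi|/2)$. If $\sigma=0$, then $\hat\rho$ is
a Schwartz function. If $\sigma=1$, it is the convolution of $|y|^{-3}$
with a Schwartz function, so it is $O(\ay^{-3})$, while $p'>4/3$. In both
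cases $\hat\rho\in L^{p'}$, and \eqref{eq:W} and \eqref{eq:uz} give
\[
|Wu(z)|=\frac1{(2\pi)^2}\Big|\int\hat\rho(y)u_{\sigma,z}(y)\,dy\Big|
\leq C\az^3\|u\|_p .
\]
Thus $\|VWu\|_Y\leq C\|u\|_p$. By the Hardy--Littlewood--Sobolev
inequality, $G_0$ is bounded from $Y$ to $L^p$ for $2<p<\infty$. This
bounds the last term of \eqref{eq:rep1}.
\end{proof}

\section{The cases where $W_{\pm,\leq a}$ are unbounded}

In this section $H$ is singular at zero and $\sigma\geq1$. For $g\in Y$ put
$\Phi_g(\xi)=\int g\ph_\xi\,dx$.

\begin{lemma}\label{lm:HY}
If $W$ is bounded in $L^p$ for some $2<p<\infty$, then
$\Phi_g\in L^p(\{|\xi|<a\})$ for every $g\in Y$.
\end{lemma}

\begin{proof}
For $u\in\Dg$, \eqref{eq:W} and the Hausdorff--Young inequality give
\[
\Big|\int\Phi_g(\xi)\chi(|\xi|)\hat u(\xi)\,d\xi\Big|
=(2\pi)^2\Big|\int g\,Wu\,dx\Big|
\leq C\|g\|_{p'}\|u\|_p\leq C\|g\|_{p'}\|\hat u\|_{p'} .
\]
Since $\hat u\in C_0^\infty(\R^4\setminus\{0\})$ is arbitrary, the lemma
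follows by duality.
\end{proof}

We combine \eqref{eq:extra} with \eqref{eq:Bexp}, and estimate the error by
the bound $\|\ph_\xi\|_{X_3}\leq C|\xi|^{-\sigma}$ from \eqref{eq:symbol}.
For every $\psi\in\Ng$ this gives
\begin{equation}\label{eq:lower}
\frac{b_\psi(\xi)}{|\xi|^2}
=k(|\xi|)m(\psi)\Phi_V(\xi)+\Phi_{g_\psi}(\xi)+o(|\xi|^{-\sigma}),
\qquad\xi\to0 .
\end{equation}
A bound in $L^\infty$ would interpolate with the bound in $L^2$ to give one
for all $2<p<\infty$. So only finite $p$ need be considered.

\medskip\noindent
{\bf Proof of Theorem \ref{th:main} (2a).}
Here $\sigma=2$, and there is $\psi\in\Ng$ with $b_\psi(0)=m(\psi)\neq0$.
By \eqref{eq:lower} and \eqref{eq:k0}, there is $c>0$ such that
\[
|\Phi_V(\xi)|+|\Phi_{g_\psi}(\xi)|\geq\frac c{|\xi|^2|\log|\xi||}
\]
for small $|\xi|$. If $p>2$, the right side is not in $L^p$ near the
origin, so $W$ is unbounded in $L^p$ by Lemma \ref{lm:HY}. The range
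$1<p\leq2$ was settled in \S6. \qed

\medskip\noindent
{\bf Proof of Theorem \ref{th:main} (2b).}
After \S6, it remains to prove unboundedness when $\sigma=1$. Then there is
$\psi\in\Ng$ with $m(\psi)=0$ and $\nabla b_\psi(0)\neq0$, and
\eqref{eq:lower} reads
\[
\Phi_{g_\psi}(\xi)=\frac{\xi\cdot\nabla b_\psi(0)}{|\xi|^2}+o(|\xi|^{-1}).
\]
Thus $|\Phi_{g_\psi}(\xi)|\geq c|\xi|^{-1}$, with $c>0$, for small $\xi$ in
a nonempty open cone. If $p\geq4$, then $\Phi_{g_\psi}$ is not in $L^p$
near the origin, and $W$ is unbounded in $L^p$ by Lemma \ref{lm:HY}. \qed

\end{document}
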